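\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cob}{Cob_{D_n}(S^3)}
\newcommand{\Cobu}{Cob^{\leftrightarrow}_{D_n}(S^3)}
\DeclareMathOperator{\lk}{lk}

\title{Dihedral branched covers, twisted annuli and the Hopf map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short computation of the cobordism groups of $D_n$-covers of $S^3$. For unoriented branch sets and every $n$, and for oriented branch sets and odd $n$, it proves the theorem of Bais and Kjuchukova: the group is $\Z_n$, it is detected by the Seifert form, and a torus link generates it. For oriented branch sets and $n=2m$, their answer $\Z_{2n}$ is incorrect. Our argument shows that this group is $\Z\oplus\Z_{m\gcd(m,4)}$, and that their invariant maps it onto $\Z_{2n}$ with infinite cyclic kernel.
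\end{abstract}

\section{Introduction}

This note concerns dihedral covers of $S^3$ branched over links or, equivalently, Fox colored links. Two such covers are cobordant if together they bound a dihedral cover of $S^3\times I$ branched over a smooth surface. If the links and surfaces are oriented, the cobordism classes form a group $\Cob$. If orientations are dropped and non-orientable surfaces are allowed, they form a group $\Cobu$. See Section~\ref{sec:prelim} for the definitions.

The oriented group for $n=3$ was found by Hilden and Little \cite{HL}. For odd $n$, Hatakenaka and Nosaka \cite{HN} identified it with $\Z_n$ in the language of quandles; see also \cite[proof of Corollary~3.11]{N1} and \cite{N2}. Kjuchukova and Orr \cite{KO} determined which colored knots bound, in terms of the characteristic knots of Cappell and Shaneson \cite{CS}. Building on this, Bais and Kjuchukova \cite{BK} defined, for all links and all $n$, the invariant
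\begin{equation}\label{eq:kappa}
\kappa_n(L)=\tfrac1n\,[\beta]^tA\,[\beta]\pmod{2n}.
\end{equation}
Here $A$ is the symmetrized Seifert matrix of a Seifert surface for $L$, and $\beta$ is a characteristic link on that surface (Definition~\ref{def:char}). For knots, a multiple of this expression had appeared modulo $n$ as the colored untying invariant \cite{Mo,LW}. The main theorem of \cite{BK} asserts that $\kappa_n$ is injective, with image the even residues for $n$ odd and $\Z_{2n}$ for $n$ even; that it induces an isomorphism $\Cobu\cong\Z_n$; and that the torus link $T(2,n)$ generates each group.

One case of that statement is false. For even $n$ there are two conjugacy classes of reflections in $D_n$, and they divide a colored link $L$ into two sublinks. Let $\ell(L)$ be their linking number. A colored cobordism is divided in the same way into two disjoint surfaces, so $\ell$ is an invariant of oriented cobordism. Since $\ell(T(2,n))=n/2$, the group $\Cob$ is infinite. We prove the theorem of \cite{BK} in all the other cases, and we give the correct answer in this one.

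\begin{thm}\label{thm:main}
Let $n\geq1$, and color $T(2,n)$ as in Example~\ref{ex:torus}. Equation~\eqref{eq:kappa} defines a homomorphism $\kappa_n\colon\Cob\to\Z_{2n}$, and $\kappa_n(T(2,n))=1-n$.
\begin{itemize}
\item[(a)] If $n$ is odd, then $\kappa_n$ is injective and its image consists of the even residues. Thus $\Cob\cong\Z_n$, and $T(2,n)$ is a generator.
\item[(b)] If $n=2m$, then $\kappa_n$ is onto. Its kernel is infinite cyclic, generated by the class $\eta$ of Example~\ref{ex:hopf}, and $T(2,n)$ generates the quotient by $\eta$. The pair $(\kappa_n,\ell)$ gives an isomorphism
\[
\Cob\;\cong\;\{(k,l)\in\Z_{2n}\oplus\Z \mid l+mk\equiv0 \bmod 4\}\;\cong\;\Z\oplus\Z_{m\gcd(m,4)}.
\]
\item[(c)] For every $n$, reducing $\kappa_n$ modulo $n$ gives an isomorphism $\kappa_n^{\leftrightarrow}\colon\Cobu\to\Z_n$, and $T(2,n)$ is a generator.
\end{itemize}
\end{thm}

\begin{remark}
The step of \cite{BK} that fails for even $n$ is Proposition~4.1, which applies to links a construction made in \cite{KO} for knots. The class $\eta$ is a counterexample to it. The proof of (c) in \cite{BK} also passes through that proposition.
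\end{remark}

The proof has two parts. First, we shrink the Seifert surface to a neighborhood of $\beta$ and split off its twists. What remains is pulled back from $S^2$, so its class is determined by a Hopf invariant. Second, if $L$ bounds, then $[\beta]^tA[\beta]$ is the square of a class divisible by $n$ in a closed $4$-manifold. This shows at once that $\kappa_n$ is well defined and that it is a cobordism invariant. We need no Seifert solids, characteristic surfaces, moves between spanning surfaces, handle decompositions of cobordisms or quandle homology. Beyond textbook topology, we use only the classical description of the double cover of $B^4$ branched over a Seifert surface \cite{GL}.

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:char} treats characteristic links and three examples. In Section~\ref{sec:normal} we put every colored link in a normal form, and in Section~\ref{sec:inv} we establish the invariants. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

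\section{Preliminaries}\label{sec:prelim}

Write $D_n=\langle x,y\mid x^2=y^n=1,\ xyx=y^{-1}\rangle$. The \emph{reflection of color} $a\in\Z_n$ is $r_a=xy^a$, so that
\[
r_ar_b=y^{b-a},\qquad r_br_ar_b=r_{2b-a}.
\]

\begin{definition}
A \emph{coloring} of a proper codimension two submanifold $L$ of a connected manifold $M$ is a homomorphism $\rho\colon\pi_1(M\setminus L)\to D_n$, taken up to conjugation, which sends meridians to reflections. This is what \cite{BK} calls a $D_n$-cover of $M$ branched over $L$. The group $\Cob$ consists of oriented colored links in $S^3$ modulo oriented colored cobordism in $S^3\times I$. The group $\Cobu$ consists of unoriented colored links modulo arbitrary colored cobordism. In both, addition is split union.
\end{definition}

Basic examples of colored cobordisms are isotopies, births and deaths of split unknots, and band moves joining two arcs of the same color across a region of a diagram. The coloring of one summand of a split union can be conjugated by $r_a$ through a cobordism: create an unknot of color $a$, pass the summand through it, and delete it. This is why addition is well defined. The inverse of $L$ is its reversed mirror image $-L$. Deleting a neighborhood of an arc joining the two ends of $S^3\times I$ shows that $L_0$ and $L_1$ are cobordant exactly when $(-L_0)\sqcup L_1$ bounds a colored surface in $B^4$.

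Seifert surfaces are oriented and have no closed components, but they may be disconnected. Their complements are connected, by Alexander duality. We write $\alpha^\pm$ for the two normal push-offs of a curve $\alpha$ on a Seifert surface.

\section{Characteristic links}\label{sec:char}

The following notion is due to \cite{CS} for knots and to \cite{BK} for links.

\begin{definition}\label{def:char}
Let $S$ be a Seifert surface for an oriented colored link $(L,\rho)$. An oriented link $\beta$ in the interior of $S$ is \emph{characteristic} if, after conjugating $\rho$ if necessary,
\begin{equation}\label{eq:char}
\rho(\gamma)=y^{\lk(\gamma,\beta)}\quad\text{for every }\gamma\in\pi_1(S^3\setminus S).
\end{equation}
We set $t(\beta)=\lk(\beta,\beta^+)$, so that $[\beta]^tA[\beta]=2t(\beta)$.
\end{definition}

Conjugating $\rho$ by a reflection reverses $\beta$ and leaves $t(\beta)$ unchanged. Split unions and mirror images of characteristic links are characteristic; $t$ adds under the first operation and changes sign under the second.

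\begin{lemma}\label{lem:char}
Every Seifert surface $S$ for $(L,\rho)$ contains a characteristic link. If $\beta$ is one, then
\[
\lk(\alpha^+,\beta)+\lk(\alpha^-,\beta)\equiv0\pmod n
\]
for every closed curve $\alpha\subset S$. In particular, $n$ divides $2t(\beta)$.
\end{lemma}

\begin{proof}
Meridians generate the link group, so $\rho$ sends a loop to a reflection exactly when the loop crosses $S$ an odd number of times. Hence $\rho$ induces a homomorphism $H_1(S^3\setminus S)\to\langle y\rangle\cong\Z_n$. By Alexander duality, linking number is a perfect pairing of the free abelian groups $H_1(S^3\setminus S)$ and $H_1(S)$. So this homomorphism is given by linking with a class in $H_1(S)$, and we take an embedded representative $\beta$. The loops $\alpha^+$ and $\alpha^-$, based by paths missing $S$, are conjugate by a loop crossing $S$ once. Their images are therefore inverse rotations.
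\end{proof}

\begin{example}[Torus links]\label{ex:torus}
Let $T(2,n)$ be the closure of the positive $2$-braid with $n$ crossings, colored $(0,1)$ at the top and hence $(k,k+1)$ below the $k$th crossing. The coloring is onto $D_n$, so the cover is connected. The standard Seifert surface consists of two disks joined by half-twisted bands $e_1,\dots,e_n$, which we direct from the first disk to the second. Its symmetrized Seifert form takes the value $-\sum c_k^2$ on a cycle $\sum c_ke_k$. The loop around $e_k$ maps to $r_{k-1}r_k=y$, so the cycle
\[
\beta_n=e_1+\dots+e_{n-1}+(1-n)e_n=\sum_{k=1}^{n-1}k\,(e_k-e_{k+1})
\]
is characteristic. It is the class used in \cite{BK}, and $2t(\beta_n)=-(n-1)-(n-1)^2=n(1-n)$.
\end{example}

\begin{example}[Twisted annuli]\label{ex:annuli}
Suppose that the edges of a flat ribbon have consecutive colors $(a,a+1)$, so that the loop around the ribbon maps to $y$. After a half twist the colors are $(a+1,a+2)$ or $(a-1,a)$, according to its handedness. Hence, if $n\mid 2j$, the oriented boundary of an unknotted annulus with $j$ full twists can be colored in this way. Call the result $U_j$. The core is characteristic, with $t=j$.

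Up to isotopy and conjugation, $U_j$ does not depend on $a$. Indeed, write the annulus as $\{(\theta,se^{ij\theta}) : s\in[-\frac12,\frac12]\}$ in a standard solid torus. The map $(\theta,z)\mapsto(-\theta,-\bar z)$ is a half turn about a diameter of the core followed by a half turn about the core, so it is realized by an ambient isotopy. It preserves the oriented annulus and exchanges the two meridians at $\theta=0$. Thus it turns the colors $(a,a+1)$ into $(a+1,a)$, which conjugation by $r_{a+1}$ turns into $(a+1,a+2)$.
\end{example}

\begin{example}[Pullbacks from $S^2$]\label{ex:hopf}
Let $\Delta\subset\C$ be the unit disk, based at $i$. Join the marked points $-\frac12$ and $\frac12$ to $i$ by straight segments, and color them $0$ and $1$ respectively. Then $\partial\Delta$ maps to $r_0r_1=y$. Let $S^2=\Delta_1\cup\Delta_2$ be the double of $\Delta$, and color the set $P$ of its four marked points by means of the folding map $S^2\to\Delta$. Orient $S^2$. Give the two copies of $-\frac12$ the sign $+$, and the two copies of $\frac12$ the sign $-$.

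If $f\colon S^3\to S^2$ is smooth near $f^{-1}(P)$ and transverse to $P$, then $L_f=f^{-1}(P)$ is an oriented colored link. A transverse homotopy gives an oriented colored cobordism, and addition in $\pi_3(S^2)$ gives split union. Since the Hopf map $h$ generates $\pi_3(S^2)$, every $[L_f]$ is a multiple of
\[
\eta=[L_h]\in\Cob.
\]
The link $L_h$ consists of four Hopf fibers. We choose $h$ so that coherently oriented fibers have linking number $1$. We will need two facts.
\begin{itemize}
\item[(i)] \emph{The image of $\eta$ in $\Cobu$ is zero.} As an unoriented colored link, $L_h$ is pulled back from $\Delta$ by the composite of $h$ and the folding map, and this composite is null-homotopic.
\item[(ii)] \emph{$L_h$ has a characteristic link with $t=0$.} The preimage of the two copies of $[-\frac12,\frac12]$ is a Seifert surface. The coloring of a loop in $S^2$ missing these segments is given by its intersection number with an arc joining the centers of $\Delta_1$ and $\Delta_2$. So the boundary of the preimage of this arc is characteristic. It consists of two oppositely oriented fibers, each with framing $1$, whence $t=1+1-2=0$.
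\end{itemize}
\end{example}

\section{A normal form for dihedral covers}\label{sec:normal}

We first record the effect of twisting a ribbon. The same pair of bands is used for Montesinos moves in \cite[Section~7]{BK}.

\begin{lemma}\label{lem:twist}
Let $N$ be a union of disjoint oriented annuli with colored boundary, whose cores form a characteristic link $\beta$. Let $N'$ be obtained by inserting $j$ full twists in one annulus, where $n\mid2j$. Then $\partial N'$ has a coloring for which $\beta$ is characteristic, and
\[
[\partial N']=[\partial N]+[U_j]\quad\text{in }\Cob.
\]
In particular, $j\mapsto[U_j]$ is additive.
\end{lemma}

\begin{proof}
Insert the twists in a short flat stretch of a diagram of $N$. Its edges have consecutive colors by \eqref{eq:char}, and $2j$ half twists restore these colors. So we may keep the coloring of the rest of the diagram. Equation~\eqref{eq:char} still holds on the meridians of $\beta$, which generate $H_1(S^3\setminus N')$, so $\beta$ is still characteristic.

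Now join the left edge just above the twists to the left edge just below them by a band running on the left, and do the same on the right. Both bands respect colors and orientations. They turn $\partial N'$ into the split union of $\partial N$ and $U_j$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $\beta\subset S$ be characteristic for the oriented colored link $(L,\rho)$, and let $t=t(\beta)$. Then
\[
[L]=[U_t]+c\,\eta\quad\text{in }\Cob
\]
for some integer $c$. If $n$ is odd, we may take $c=0$.
\end{proposition}

The last step of the proof is a version of Pontryagin's construction, whose use for branched covers goes back to \cite{HL}.

\begin{proof}
\textbf{Step 1: shrinking $S$ to annuli.}
Let $N$ be a closed tubular neighborhood of $\beta$ in the interior of $S$, and let $R$ be the closure of $S\setminus N$. The open sets $S^3\setminus R$ and $S^3\setminus N$ have union $S^3\setminus\partial N$ and connected intersection $S^3\setminus S$. On the first we have the homomorphism $\rho$, and on the second we have $\gamma\mapsto y^{\lk(\gamma,\beta)}$. They agree on the intersection by \eqref{eq:char}. By van Kampen's theorem they define
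\[
\rho'\colon\pi_1(S^3\setminus\partial N)\longrightarrow D_n.
\]
On both open sets, the reduction of $\rho'$ to $D_n/\langle y\rangle$ counts intersections with $N$ modulo $2$. Hence $\rho'$ is a coloring of $\partial N$, and $\beta\subset N$ is characteristic for it.

After rounding corners, the surface
\[
C=\bigl(L\times[0,\tfrac12]\bigr)\cup\bigl(R\times\{\tfrac12\}\bigr)\cup\bigl(\partial N\times[\tfrac12,1]\bigr)
\]
is an oriented cobordism from $L$ to $\partial N$ without closed components. The lower and upper halves of its complement deformation retract to $S^3\setminus L$ and $S^3\setminus\partial N$. They meet in $S^3\setminus R$, where $\rho$ and $\rho'$ agree. By van Kampen's theorem again, $C$ is colored. So we may assume that $S=N$.

\textbf{Step 2: splitting off the twists.}
Let $b_1,\dots,b_r$ be the components of $\beta$, let $N_k$ be the annulus containing $b_k$, and set $t_k=\lk(b_k^+,\beta)$. Then $\sum t_k=t$. The curves $b_k^+$ and $b_k^-$ are isotopic in $S^3\setminus\beta$, so $n\mid2t_k$ by Lemma~\ref{lem:char}. Insert $-t_k$ full twists in $N_k$ for each $k$. By Lemma~\ref{lem:twist}, this subtracts $[U_t]$ from the class of $L$. So we may assume that every $t_k$ is zero. It now suffices to show that $L=L_f$ for some $f\colon S^3\to S^2$, with $f$ null-homotopic if $n$ is odd.

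\textbf{Step 3: constructing $f$.}
Choose disjoint solid tori $V_k=b_k\times\Delta$ such that $N_k=b_k\times[-\frac12,\frac12]$ and $\partial\Delta$ is a positive meridian of $b_k$. Let $E$ be the closure of their complement. Join a base point in the interior of $E$ to a point of $b_k\times\{i\}$ by an arc $\gamma_k\subset E$. With loops based along $\gamma_k$, Equation~\eqref{eq:char} says that $\partial\Delta$ maps to $y$ and that the longitude $b_k\times\{i\}$ maps to $y^{t_k}=1$. Thus, on $V_k$, the coloring is pulled back from a coloring of the points $(-\frac12,\frac12)$ of $\Delta$ by some pair $(a_k,a_k+1)$.

We may prolong $\gamma_k$ halfway around $\partial\Delta$, counterclockwise, and replace the coordinate $z\in\Delta$ by $-z$. This \emph{half turn} exchanges the roles of the two edges of $N_k$ and changes the pair to $(a_k-1,a_k)$. By repeating it we arrange that $a_k=0$.

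Define $f$ on $V_k$ to be the projection to $\Delta$, followed by the identification of $\Delta$ with $\Delta_1$ or $\Delta_2$. Both choices pull back the correct coloring. They induce the two orientations of $\partial N_k$ in which the edges are antiparallel, and we make the choice that gives the orientation of $L$. If $n$ is odd, then $n$ further half turns keep $a_k=0$ and exchange the edges, so we can use $\Delta_1$ for every $k$.

We may take the arcs $\gamma_k$ to form an embedded tree meeting $\partial E$ only at their endpoints. Let $f$ send this tree to $i$. So far $f$ maps $K=\partial E\cup\bigcup\gamma_k$ to the equator $S^1$, with degree $1$ on each meridian and degree $0=t_k$ on each longitude. These curves generate $H_1(K)$, so the class of $f|_K$ in $H^1(K;\Z)$ is the restriction of $\lk(\,\cdot\,,\beta)\in H^1(E;\Z)$. Hence $f|_K$ extends to a map $E\to S^1$ representing $\lk(\,\cdot\,,\beta)$.

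Now $f^{-1}(P)=L$ as oriented links. The pulled back coloring agrees with $\rho$ on $E$ by \eqref{eq:char}, and on each $(V_k\setminus L)\cup\gamma_k$ by construction. Loops in these sets generate $\pi_1(S^3\setminus L)$, so $L=L_f$. If $n$ is odd, $f$ takes values in the disk $\Delta_1$ and is null-homotopic.
\end{proof}

\section{Cobordism invariants}\label{sec:inv}

We recall a classical description; see \cite[Theorem~3 and its proof]{GL}. Let $W$ be the double cover of a $4$-ball branched over a Seifert surface $S$ whose interior has been pushed into the ball. Cutting along the trace of the push exhibits $W$ as two $4$-balls $B_1$ and $B_2$, glued along $S\times[-1,1]\subset S^3$ by $(p,s)\mapsto(p,-s)$. Each ball meets $\partial W$ in a lift of the exterior of $S$. A cycle $\alpha$ on $S$ bounds a chain in each ball, and the difference of these chains is a $2$-cycle $\widehat\alpha$. By Mayer--Vietoris, $\alpha\mapsto\widehat\alpha$ is an isomorphism $H_1(S)\to H_2(W)$ with any coefficients. Each ball contributes a linking number to an intersection, so for one orientation of $W$ we have
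\begin{equation}\label{eq:square}
\widehat\alpha\cdot\widehat\alpha=\lk(\alpha,\alpha^+)+\lk(\alpha,\alpha^-)=2\lk(\alpha,\alpha^+).
\end{equation}

The next proof adapts the usual argument that the linking form of a $3$-manifold vanishes on characters which extend over a $4$-manifold that it bounds.

\begin{proposition}\label{prop:div}
Let $\beta\subset S$ be characteristic for the oriented colored link $L$, and suppose that $L$ bounds a colored surface $F\subset B^4$, possibly non-orientable. Then $n^2\mid2t(\beta)$. If $F$ is oriented with boundary $L$, then $2n^2\mid2t(\beta)$.
\end{proposition}

\begin{proof}
We may assume that $L$ is non-empty. Push $S$ into a second $4$-ball, so that $S\cup F$ is a closed surface in $S^4$. Its double branched cover is a closed oriented $4$-manifold $X=W\cup Z$, where $W$ is as above and $Z$ is branched over $F$. On the fundamental group of the double cover of $B^4\setminus F$, the coloring takes values in $\langle y\rangle$ and kills the squares of the meridians. It therefore defines a class $\chi\in H^1(Z;\Z_n)$.

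Under excision and duality, the coboundary
\[
\delta\chi\in H^2(X,Z;\Z_n)\cong H_2(W;\Z_n)
\]
corresponds to $\widehat\alpha$ for some $\alpha\in H_1(S;\Z_n)$. To identify $\alpha$, let $\gamma$ be a loop in $B_1\cap\partial W$, the exterior of $S$, and let $\sigma$ be a $2$-chain in $B_1$ bounded by $\gamma$. Modulo $n$, and up to signs independent of $\gamma$,
\[
\lk(\gamma,\alpha)=\sigma\cdot\widehat\alpha=\langle\delta\chi,\sigma\rangle=\chi(\gamma)=\lk(\gamma,\beta).
\]
By Alexander duality, $\alpha=\pm[\beta]$ in $H_1(S;\Z_n)$. But $\delta\chi$ maps to zero in $H^2(X;\Z_n)$, by exactness. So $\widehat\beta$ vanishes in $H_2(X;\Z_n)$, which means that $\widehat\beta=nz$ for some $z\in H_2(X;\Z)$. By \eqref{eq:square},
\[
2t(\beta)=n^2\,(z\cdot z).
\]

If $F$ is oriented with boundary $L$, then $S\cup F$ is orientable. It is thus the transverse zero set of a section of a complex line bundle on $S^4$. Such a bundle is trivial, so the section is a function $g\colon S^4\to\C$. Then $X=\{(p,w)\mid w^2=g(p)\}$ is a regular level set in $S^4\times\C$. Hence $X$ is stably parallelizable, and $z\cdot z$ is even by Wu's formula.
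\end{proof}

\begin{corollary}\label{cor:inv}
The integer $2t(\beta)/n$, reduced modulo $2n$, defines a homomorphism $\kappa_n\colon\Cob\to\Z_{2n}$. Reduced modulo $n$, and computed with any orientation, it defines a homomorphism $\kappa_n^{\leftrightarrow}\colon\Cobu\to\Z_n$.
\end{corollary}

\begin{proof}
Let $L_0$ and $L_1$ be cobordant, possibly equal, and choose any characteristic links $\beta$ and $\beta'$ for them. Proposition~\ref{prop:div}, applied to $(-L_0)\sqcup L_1$, shows that $2t(\beta')-2t(\beta)$ is divisible by $2n^2$ in the oriented case and by $n^2$ in the unoriented case. Additivity follows from that of $t$.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $n=2m$. The linking number $\ell(L)$ between the components of even color and those of odd color defines a homomorphism $\ell\colon\Cob\to\Z$. It satisfies $\ell(U_m)=-m$ and $\ell(\eta)=-4$.
\end{lemma}

\begin{proof}
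Conjugation in $D_n$ preserves the parity of a color, so each component of a colored link or surface has a parity. The number $\ell$ is additive, and $\ell(-L)=-\ell(L)$. If $L$ bounds an oriented colored surface in $B^4$, then its two sublinks bound disjoint oriented surfaces, so $\ell(L)=0$. The components of $U_m$ are the antiparallel edges of an annulus with $m$ twists. In $L_h$, each of the two even fibers links each of the two odd fibers with linking number $-1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary~\ref{cor:inv} and Example~\ref{ex:torus}, $\kappa_n$ is a homomorphism with $\kappa_n(T(2,n))=1-n$. If $n$ is odd, then $2t(\beta)/n$ is always even, and $1-n$ generates the even residues. If $n$ is even, then $1-n$ generates $\Z_{2n}$. This determines the image of $\kappa_n$ and shows that $T(2,n)$ generates $\Cob$ modulo the kernel.

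To find the kernel, color both edges of an unknotted annulus with one full twist by $0$. The empty link is characteristic, with $t=0$. So is the union of $n$ parallel copies of the core, with $t=n^2$. Applying Proposition~\ref{prop:normal} to both shows that $[U_{n^2}]$ is a multiple of $\eta$, and is zero if $n$ is odd. Now suppose that $\kappa_n(L)=0$, that is, $t(\beta)=qn^2$ for an integer $q$. By Proposition~\ref{prop:normal} and Lemma~\ref{lem:twist},
\[
[L]=q\,[U_{n^2}]+c\,\eta.
\]
This is a multiple of $\eta$, and is zero if $n$ is odd. Part (a) follows.

Let $n=2m$. We have $\kappa_n(\eta)=0$ by Example~\ref{ex:hopf}(ii), and $\ell(\eta)=-4$. So the kernel of $\kappa_n$ is infinite cyclic with generator $\eta$, and $(\kappa_n,\ell)$ is injective. The group is generated by $[U_m]$ and $\eta$, whose images $(1,-m)$ and $(0,-4)$ generate the subgroup stated in (b). A combination $a[U_m]+b\eta$ vanishes exactly when $4m\mid a$ and $ma+4b=0$. Therefore
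\[
\Cob\cong\Z^2/\langle(4m,-m^2)\rangle\cong\Z\oplus\Z_{m\gcd(m,4)},
\]
which proves (b).

Finally, forgetting orientations maps $\Cob$ onto $\Cobu$. By Example~\ref{ex:hopf}(i) it kills the kernel of $\kappa_n$, so $\Cobu$ is a quotient of the image of $\kappa_n$. For odd $n$ this image has order $n$. For $n=2m$, reversing one component of $T(2,n)$ gives $U_m$, so the quotient map also kills
\[
\kappa_n(U_m)-\kappa_n(T(2,n))=n\in\Z_{2n}.
\]
In both cases $\Cobu$ has at most $n$ elements. Since $\kappa_n^{\leftrightarrow}(T(2,n))=1$, the homomorphism $\kappa_n^{\leftrightarrow}$ is onto $\Z_n$. It is thus an isomorphism, and (c) follows.
\end{proof}

\end{document}
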